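\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A sharp threshold for binomial coefficients of words modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binomial coefficient $\binom{u}{v}$ of two binary words counts the occurrences of $v$ as a subsequence of $u$. For every prime $p$, we show that its distribution modulo $p$ changes abruptly when the ratio $|v|/|u|$ crosses a constant $\alpha_p\in(0,1/2)$. Below this constant, the coefficients of long words are equidistributed modulo $p$, in almost every row and almost every column of the generalized Pascal triangle. Above it, almost all of them are divisible by $p^{\lceil c|u|\rceil}$, although they remain non-zero up to the ratio $1/2$. We also show that the analogue of the Sierpi\'nski gasket introduced by Leroy, Rigo and Stipulanti has Hausdorff dimension $1$ and a box dimension strictly between $1$ and $\log_2 3$.
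\end{abstract}

\maketitle

\section{Introduction}

The residues of the classical Pascal triangle modulo a prime $p$ are governed by Lucas' theorem. It implies that almost all entries are divisible by $p$ \cite{Fine} and that the remaining ones draw a self-similar set. This paper deals with the corresponding questions for binomial coefficients of words, for which no such digit-by-digit formula is available.

All words are over the alphabet $A=\{0,1\}$. A \emph{subword} of a word is a subsequence of its letters, a \emph{factor} is a block of consecutive letters, and a \emph{run} is a maximal factor made of equal letters. The binomial coefficient $\binom{u}{v}$ is the number of occurrences of $v$ as a subword of $u$; see \cite[Chap.~6]{Lot}. For instance,
$$\binom{10110}{10}=4\quad\text{and}\quad\binom{1^n}{1^m}=\binom{n}{m}.$$

\begin{definition}
Let $L=\{\varepsilon\}\cup 1A^*$, where $\varepsilon$ is the empty word, and let $\val_2(w)$ be the integer with binary expansion $w$. The \emph{generalized Pascal triangle} has the entry $\binom{u}{v}$ in row $\val_2(u)$ and column $\val_2(v)$, for $u,v\in L$.
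\end{definition}

Leroy, Rigo and Stipulanti \cite{LRS} introduced this array. They proved that its first $2^n$ rows contain $3^n$ positive entries. They also showed that the positions of the entries congruent to a given $r\not\equiv0\pmod p$ converge, after rescaling, to a compact set $\mathcal{L}_r$. Later papers count the positive entries in each row \cite{LRS2} and extend the convergence to other numeration systems \cite{Sti}. These results leave two basic questions open. What is the residue of a typical entry? And how large is $\mathcal{L}_r$?

For the first question, choose $u,v\in L$ at random with lengths $n$ and $m$, both tending to infinity. We prove in Theorem~\ref{thm:main} that there is a constant $\alpha_p\in(0,1/2)$ separating the first two of the following regimes.
$$\begin{array}{c|l}
\lim m/n & \text{behavior of }\binom{u}{v}\\[2pt]
\hline
{[0,\alpha_p)} & \text{asymptotically uniform modulo }p\\
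(\alpha_p,1/2) & \text{positive and divisible by }p^{\lceil cn\rceil}\text{, with high probability}\\
(1/2,\infty) & \text{zero, with high probability}
\end{array}$$
Here $c>0$ depends on $p$ and on the limit. The threshold at $1/2$ is elementary, since a greedy search for $v$ in $u$ reads two letters per match on average. We also show that $\alpha_p\to1/2$ as $p\to\infty$.

For the second question, we prove in Theorem~\ref{thm:dim} that $\mathcal{L}_r$ has Hausdorff dimension $1$. Its box dimension exists, does not depend on $r$, lies in $[1+\alpha_p,\log_23)$ and tends to $\log_23$ as $p\to\infty$. In particular, $\mathcal{L}_r$ is not self-similar.

\begin{remark}
The \emph{size} of $\binom{u}{v}$ for long patterns is studied in \cite{JS,JP}. Jeong and Pernice \cite{JP} show that it grows exponentially when $m/n$ tends to a limit in $(0,1/2)$. We know of no earlier result on the distribution of its residues when $m$ is proportional to $n$. The closest statements concern the number of copies of a fixed connected graph in a random graph. That number is equidistributed modulo $p$ \cite{KK}, as soon as one is above the threshold for a copy to appear \cite{DKR}. For words, the two thresholds turn out to differ.

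Our proof follows a column in a product of random unipotent matrices. This resembles the upper triangular matrix walk \cite{PS} and the East model, from which we borrow the notion of a front \cite{Blo,GLM}. In those models each site has its own source of randomness. Here a single random letter drives all sites at once, so the coupling and spectral gap arguments used there are not available. Two ideas in Section~\ref{sec:equi} have precedents: Peres and Sly \cite{PS} exploit the linear dependence on rank-one updates, and Diaconis and Hough \cite{DH} bound characters by rearranging a random word.
\end{remark}

Here is the plan. Section~\ref{sec:basic} expresses the coefficients through a linear process whose last non-zero coordinate is called the front. In Section~\ref{sec:front}, we show that the front moves forward whatever lies behind it. Section~\ref{sec:equi} contains the central argument: one exceptionally long run near the end of $v$ makes the coefficient an affine function of the numbers of long blocks inside the runs of $u$, and this yields equidistribution. The threshold is obtained in Section~\ref{sec:threshold} and the dimensions in Section~\ref{sec:dim}.

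\section{Basic results on binomial coefficients}\label{sec:basic}

The prime $p$ is fixed. We write $w(i,j]=w_{i+1}\cdots w_j$. A \emph{random word}, finite or infinite, has independent uniform letters, and distinct random words are independent. We will use the standard identity
\begin{equation}\label{eq:split}
\binom{ww'}{z}=\sum_{z=z'z''}\binom{w}{z'}\binom{w'}{z''}
\end{equation}
and the following variant.

\begin{lemma}\label{lem:cut}
Let $z=z_1\cdots z_kz'$, where $z_1,\ldots,z_k$ are non-empty. Assume that $p^e\nmid\binom{w}{z}$. Then there are a set $J\subset\{1,\ldots,k\}$ with $\#J>k-e$ and non-overlapping factors $w_j$ of $w$, for $j\in J$, occurring in the order of their indices, such that $p\nmid\binom{w_j}{z_j}$ for all $j\in J$.
\end{lemma}

\begin{proof}
Sort the occurrences of $z$ according to the positions $t_1<\cdots<t_k$ of the last letters of $z_1,\ldots,z_k$. With $t_0=0$, the size of a class is a multiple of
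$$\prod_{j=1}^k\left[\binom{w(t_{j-1},t_j]}{z_j}-\binom{w(t_{j-1},t_j-1]}{z_j}\right].$$
The size of some class is not divisible by $p^e$, so fewer than $e$ of its brackets are divisible by $p$. In each of its other brackets, one of the two terms is prime to $p$.
\end{proof}

\begin{definition}
Let $v\in A^{\Z}$ be a word whose runs are finite. The integers are called \emph{sites}. For $a\in A$, define operators on $\F^{\Z}$ by
$$(N_ax)_i=\delta_{v_i,a}\,x_{i-1},\qquad M_a=I+N_a,$$
and put $M_w=M_{w_n}\cdots M_{w_1}$ for $w=w_1\cdots w_n$. Given a word $u$, the \emph{forward process} started from $x$ is $x(t)=M_{u(0,t]}x$. The \emph{backward process} started at time $n$ from a finitely supported row vector $y$ is $y(t)=yM_{u(t,n]}$, for $t\le n$.
\end{definition}

Let $e_i$ denote the $i$th unit vector. By \eqref{eq:split},
\begin{equation}\label{eq:entries}
(M_wx)_j=\sum_{j-|w|\le i\le j}\binom{w}{v(i,j]}x_i .
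\end{equation}
Thus the forward process started from $e_0$ satisfies $x_m(n)=\binom{u(0,n]}{v(0,m]}\bmod p$. If $q$ is a power of $p$, then
\begin{equation}\label{eq:frob}
M_a^q=I+N_a^q,\qquad (N_a^qx)_i=\begin{cases}x_{i-q},&\text{if }v(i-q,i]=a^q;\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{remark}
The backward process obeys $y_i(t-1)=y_i(t)+\delta_{v_{i+1},u_t}\,y_{i+1}(t)$. Reversing time and replacing each site $i$ by $-i$ turns it into a forward process for the word $(v_{1-i})_{i\in\Z}$. Every statement on forward processes therefore has a \emph{mirror version} for backward processes.
\end{remark}

In a forward process, the coordinates at the sites $i\le h$ depend neither on the other coordinates nor on the letters $v_i$ with $i>h$. When only these coordinates matter, we may set the others to zero. The \emph{front} of a non-zero vector whose support is bounded above is its largest non-zero site.

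\begin{lemma}\label{lem:front}
Let $f$ and $f'$ be the fronts of $x$ and $M_ax$.
\begin{enumerate}
\item If $a=v_{f+1}$, then $f'=f+1$.
\item If $a\ne v_{f+1}$ and $a\ne v_f$, then $f'=f$.
\item If $a=v_f\ne v_{f+1}$ and $v(g,f]$ is the run ending at $f$, then $g\le f'\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the inequality $g\le f'$ needs an argument. Since $v_g\ne a$, the operator $M_a$ acts on $(x_g,\ldots,x_f)$ by a unitriangular matrix. So this block remains non-zero.
\end{proof}

If $f'<f$, we say that the front makes a \emph{fall} of size $f-f'$.

\begin{example}
Let $p=2$, $v(0,3]=010$ and $u=0110$. On the sites $0,1,2,3$, the process started from $e_0$ takes the values $1000$, $1100$, $1110$, $1100$, $1000$. The front returns to $0$, although $010$ is a subword of $u$.
\end{example}

\section{Motion of the front}\label{sec:front}

From now on, $u$ is a random word. In this section $v$ is fixed, unless stated otherwise. Let $P_k$ be the last site of the $k$th run of $v$, for $k\in\Z$, and let $\ell_k=P_k-P_{k-1}$.

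\subsection{Steps and moves}
Set $\nu=2$ if $p=2$ and $\nu=1$ otherwise, so that $p\nmid\nu+1$. We call $k$ a \emph{ratchet} if $\ell_{k+1}=\nu$. Put $\theta_k=5/6$ if $k$ is a ratchet and $\theta_k=1$ otherwise.

\begin{definition}
Assume that the front is at $P_k$ and let $a$ be the letter of run $k+1$. A \emph{step} consists in reading letters of $u$, at least one, until the front is again at the end of a run. A \emph{move} consists of one step, with one exception: if $k$ is a ratchet and the word read during this step is exactly $a^\nu$, then the move includes a second step. The \emph{cost} of a time interval is its length plus the sum of the squares of the sizes of its falls.
\end{definition}

By Lemma~\ref{lem:front}, a step from $P_k$ ends at $P_{k+1}$ with probability $1/2$. Otherwise it ends at $P_{k-1}$ or $P_k$. Only its first letter can cause a fall. In the exceptional case, one more letter $a$ causes no fall, because the coordinate at $P_{k+1}$ then equals $(\nu+1)x_{P_k}\ne0$. So the second step ends at $P_{k+1}$ or $P_{k+2}$, with equal probabilities.

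Hence the following facts hold whatever the coordinates behind the front are. A move from $P_k$ never takes the front below $P_{k-1}$. It ends at $P_{k+1}$ or $P_{k+2}$ with probability $1/2$. If $k$ is a ratchet, it ends at $P_{k+2}$ with probability $2^{-\nu-1}\ge1/8$. Its mean cost is at most
$$\omega_k:=2(\ell_k+\ell_{k+1}+\ell_{k+2})+\ell_k^2 .$$

\begin{lemma}\label{lem:lyap}
Let $d_k>0$ and $g_k\ge0$ satisfy $d_{k+1}=\theta_kd_k+2g_k$ for all $k$. Let $\varphi$ satisfy $\varphi(k-1)-\varphi(k)=d_k$. If a move from $P_k$ ends at $P_{k'}$, then $\E\varphi(k')\le\varphi(k)-g_k$.
\end{lemma}

\begin{proof}
If $k$ is not a ratchet, then $\E\varphi(k')-\varphi(k)\le(d_k-d_{k+1})/2=-g_k$. If $k$ is a ratchet, this difference is at most
$$\frac{d_k-d_{k+1}}{2}-\frac{d_{k+2}}{8}\le\frac{d_k}{12}-g_k-\frac{25\,d_k}{288}\le-g_k.\qedhere$$
\end{proof}

For $g_k=\omega_k$, a solution of the recurrence is
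\begin{equation}\label{eq:d}
d_k=2\sum_{j<k}\omega_j\prod_{j<i<k}\theta_i .
\end{equation}
With this choice, put $\Delta_i=d_{k+1}+2\ell_k$ for every site $i$ in run $k$.

\begin{lemma}\label{lem:hit}
If $x_i\ne0$ and $i\le h$, the mean cost up to the first time $t$ with $x_h(t)\ne0$ is at most $\Delta_i+\cdots+\Delta_h$. If $v$ is random, then $(\Delta_i)_{i\in\Z}$ is stationary and ergodic, and $\E\Delta_0\le C_1$ for an absolute constant $C_1$.
\end{lemma}

\begin{proof}
Set the coordinates to the right of $h$ to zero. Say that the front lies in run $k$ and that $h$ lies in run $K$. The front reaches $P_k$ without falling, in mean time at most $2\ell_k$. Then perform moves until one arrives at $P_K$ or $P_{K+1}$. By Lemma~\ref{lem:lyap} and optional stopping, their total mean cost is at most $\varphi(k)-\varphi(K+1)=\sum_{j=k}^Kd_{j+1}$. The front advances one site at a time, so it has visited $h$ by then. Each of the runs $k,\ldots,K$ meets $[i,h]$, which gives the bound.

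If $v$ is random, then $\Delta_i$ is a fixed function of the $i$th shift of $v$. The run containing $0$ has a length with an exponential tail. The other lengths are independent, with $\Prob(\ell_j=s)=2^{-s}$, so each equals $\nu$ with probability at least $1/4$. By the Cauchy--Schwarz inequality, the means of the terms in \eqref{eq:d} decay geometrically.
\end{proof}

\subsection{Zeroes behind the front}

\begin{definition}
Let $C\ge2$. A finite or left-infinite word is \emph{$C$-regular} if, for every $k$ not exceeding its number of runs, its last $k$ runs have total length at most $Ck$ and at least $k/C-C$ of them have length $\nu$.
\end{definition}

A finite $C$-regular word becomes a left-infinite $C$-regular word when runs of length $\nu$ are added on its left.

\begin{lemma}\label{lem:gap}
For all $C\ge2$ and $\epsilon>0$, there is an integer $d\ge1$ with the following property. If $v(-\infty,h]$ is $C$-regular and $x_h\ne0$, then for every $t\ge0$,
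$$\Prob\bigl(x(t)\text{ vanishes on }[h-d,h]\bigr)\le\epsilon .$$
\end{lemma}

\begin{proof}
We may assume that $h=P_0$ and that all later runs have length $1$. In this proof, the front is the largest non-zero site not exceeding $h$. Implied constants depend only on $C$.

Suppose that $x_h(s)\ne0$. Let $s+S$ be the next time at which this coordinate is non-zero. At time $s+1$, the front lies in $[P_{-1},P_0]$. It goes to $h$ without falling unless it is at $P_{-1}$. In that case, take $k\ge2$ and apply Lemma~\ref{lem:lyap} with $g_j=0$ for all $j$ and $d_{1-k}=1$. The probability that a move ends at $P_{-k}$ before the front visits $h$ is at most
$$\frac{\varphi(-1)-\varphi(1)}{\varphi(-k)-\varphi(1)}\le 2d_0\le2\,(5/6)^{(k-1)/C-C}.$$
Outside this event, the front stays in $[P_{-k},h]$ until time $s+S$.

Next, regularity gives $\omega_{-j}=O(j^2)$ for $j\ge1$. It also gives at least $j/C-k-O(1)$ ratchets between $-j$ and $-k$. So $\Delta_i=O(k^3)$ for each of the $O(k)$ sites $i\in[P_{-k},h]$. By Lemma~\ref{lem:hit}, a front at any of these sites visits $h$ within $O(k^4)$ letters with probability at least $1/2$. Take $k=\lceil N^{1/5}\rceil$. We obtain $\Prob(S>N)\le\beta_N$, conditionally on the past up to time $s$, where $\beta_N=O(\exp(-cN^{1/5}))$ and $c>0$ depends only on $C$.

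Summing over the last time $s\le t$ with $x_h(s)\ne0$, we see that this time is at least $t-N$ with probability at least $1-\sum_{j>N}\beta_j$. In that case, Lemma~\ref{lem:front} shows that the front at time $t$ is at least $P_{-N}\ge h-CN$. It suffices to take $N$ large and $d=\lceil CN\rceil$.
\end{proof}

\section{Equidistribution behind the front}\label{sec:equi}

Let $v,v'\in A^{\Z}$ be two random words. The second one is only needed to treat individual rows of the triangle. Let $\Lambda_1,\Lambda_2,\ldots$ be the lengths of the runs of $v(-\infty,0]$, listed from right to left. Define $\Lambda'_1,\Lambda_2',\ldots$ in the same way for $v'$.

\subsection{Isolated runs}

\begin{definition}\label{def:iso}
Let $C\ge2$, let $K\ge1$ and $\mu\ge2$ be integers, let $q>p$ be a power of $p$, and put $T=\mu2^q$. An \emph{isolated run} with parameters $(C,K,\mu,q)$ is a run $v(h,h']$, of index $j\in(2^q,2^{q+1}]$ in the above list, such that:
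\begin{enumerate}
\item[(a)] $\Lambda_j=q$, while all other $\Lambda_i$ and all $\Lambda'_i$ with $i\le2T$ are less than $q$;
\item[(b)] $\Lambda_{j+1}=p$, the lengths $\Lambda_{j+2},\ldots,\Lambda_{j+2K+1}$ are $2,1,2,1,\ldots$, and the lengths $\Lambda_{j-1},\ldots,\Lambda_{j-2K}$ are $1,2,1,2,\ldots$;
\item[(c)] the word $v(-\infty,h-p]$ and the reversal of $v(h',0]$ are $C$-regular.
\end{enumerate}
\end{definition}

Write $A=\{a,b\}$, where $a$ is the letter of the isolated run. Around this run, $v$ reads
\begin{equation}\label{eq:pattern}
\cdots(baa)^K\,b^p\,a^q\,(baa)^K\cdots .
\end{equation}

\begin{lemma}\label{lem:iso}
There is an absolute constant $C_2$ such that, almost surely, for all $K$ and $\mu$, an isolated run with parameters $(C_2,K,\mu,q)$ exists for infinitely many $q$.
\end{lemma}

\begin{proof}
Fix $K$ and $\mu$, and let $q$ be large. The events (a) are disjoint for distinct $j$. Their total probability is $(1-2^{1-q})^{4T-1}$, which tends to $e^{-8\mu}$. Given (a), condition (b) has probability at least $2^{-p-6K}$.

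Given (a) and (b), the remaining lengths are independent. Each is stochastically dominated by a geometric variable of mean $2$ and equals $\nu$ with probability at least $1/4$. In the two words of (c), the prescribed lengths are at most $2$, and every second one equals $\nu$. Chernoff's bound, summed over the number $k$ of runs, shows that (c) has conditional probability at least $1/2$ if $C$ is a large absolute constant.

By Fatou's lemma, isolated runs with parameters $(C,K,\mu,q)$ exist for infinitely many $q$ with positive probability. Consider the sequences $(\Lambda_i,\Lambda'_i)_{i\ge1}$ that differ in finitely many terms from a sequence with this property. They form a tail event, which has probability $1$ by Kolmogorov's zero-one law. For large $q$, a given finite modification preserves (a) and (b), and it preserves (c) with $2C$ in place of $C$. So $C_2=2C$ is suitable.
\end{proof}

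\subsection{A steering lemma}
Consider an isolated run $v(h,h']$, a forward process $x(t)$, and a backward process $y(t)$ that vanishes on the positive sites. Given $u_t$, the restrictions of $y(t-1)$ and $y(t)$ to $[h',0]$ determine each other. So we may also run this restriction \emph{forward} in time. Reading a letter $c$ then transforms $(x,y)$ into $(M_cx,yM_c^{-1})$, where the second matrix is restricted to $[h',0]$.

Given $d\ge1$, we say that $(x,y)$ is \emph{ready} if $x$ has a non-zero coordinate in $[h-p-d,h-p]$ and $y$ has a non-zero coordinate in $[h',h'+d]$.

\begin{lemma}\label{lem:steer}
Let $B=5dp^2$ and $K=2B$. For every ready pair, there is a word of length at most $B-2$ after which $x_hy_{h'}\ne0$.
\end{lemma}

\begin{proof}
Let $f$ be the largest non-zero site of $x$ not exceeding $h-p$, and let $w=v(f,h-p]$. We have $|w|\le d$. After reading $w$, we have $x_{h-p}\ne0$ by Lemma~\ref{lem:front}. Moreover, $y$ has a non-zero coordinate in $[h',h'+2d]$, since each old coordinate $y_i$ is a linear combination of the new coordinates at $i,\ldots,i+d$.

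Let $i$ be the smallest non-zero site of $y$ in $[h',0]$. If $i>h'$, read $c^{p^2-1}$, where $c=v_i$. The runs of $v(h',h'+6B]$ have length at most $2<p^2$. So \eqref{eq:frob} shows that $yM_c^{1-p^2}$ and $yM_c$ agree on $[h',h'+2d]$, and the smallest non-zero site becomes $i-1$. Repeating this, we get a word $z$ with $|z|\le2dp^2$ such that $y_{h'}\ne0$ after $wz$.

We now compare the words $wz$ and $wb^pz$, whose lengths are at most $B-2$. By \eqref{eq:frob} and \eqref{eq:pattern}, the block $b^p$ adds $x_{h-p}\ne0$ to $x_h$ and changes no other coordinate of $x$ in $[h-B,h]$. By \eqref{eq:entries}, the two words give different final values of $x_h$.

On the other hand, the block $b^p$ changes no coordinate of $y$ in $[h',h'+4B]$. For $i$ in this interval and any letter $c$, the coordinate $(yM_c^{-1})_i$ depends only on $y_i,y_{i+1},y_{i+2}$. Since $|z|\le B$, the two words give the same final value of $y_{h'}$. Thus one of them is suitable.
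\end{proof}

\subsection{The character estimate}
Let $\chi$ be a non-trivial additive character of $\F$. We write $x(t)$ and $x'(t)$ for forward processes associated with $v$ and $v'$, driven by the same word $u$.

\begin{proposition}\label{prop:mix}
For almost every $(v,v')$ and every $\epsilon>0$, there are integers $D,T\ge1$ such that
$$\bigl|\E_u\,\chi(x_0(n))\,\psi(x'_0(n))\bigr|\le\epsilon$$
for all $n\ge T$, all initial vectors $x,x'$ with $x_{-D}\ne0$, and all functions $\psi:\F\to\mathbb{C}$ with $|\psi|\le1$.
\end{proposition}

\begin{proof}
It suffices to obtain the bound $12\epsilon$. Take $d$ from Lemma~\ref{lem:gap} for $C_2$ and $\epsilon$. Put
$$B=5dp^2,\qquad K=2B,\qquad\rho=2^{-B}/(12B).$$
Next choose $\mu$ large in terms of $p$, $\epsilon$ and $B$. Finally, use Lemma~\ref{lem:iso} to choose a sufficiently large $q$ for which there is an isolated run $v(h,h']$ with parameters $(C_2,K,\mu,q)$. Put $T=\mu2^q$ and $D=p-h$. By regularity, $|h|\le3C_22^q\le T$.

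Shift time so that the last $T$ letters form the word $U=u(0,T]$. Thus $x(0)$ and $x'(0)$ now denote the vectors just before $U$. They are independent of $U$. Let $y(t)=e_0^{\top}M_{u(t,T]}$.

\medskip
\emph{First step: the pair $(x(t),y(t))$ is usually ready.}
By Lemma~\ref{lem:gap}, each $x(t)$ vanishes on $[h-p-d,h-p]$ with probability at most $\epsilon$. By the mirror version of Lemma~\ref{lem:hit} and the ergodic theorem, the backward process needs on average at most $2C_1|h|$ letters to make $y_{h'}$ non-zero, provided that $q$ is large. So it needs more than $T/2$ letters with probability at most $12C_1C_2/\mu\le\epsilon$.

From that moment on, the mirror version of Lemma~\ref{lem:gap} applies. Indeed, the letters of $v$ at positive sites do not affect $y$, so they can be chosen to make the reversal of $v(h',\infty)$ a $C_2$-regular word. Hence, for each $t\le T/2$, the pair $(x(t),y(t))$ is ready with probability at least $1-3\epsilon$.

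\medskip
\emph{Second step: the product $x_hy_{h'}$ is often non-zero.}
Since $v_h=v_{h'+1}=b$, the coordinates $x_h$ and $y_{h'}$ are constant along each run of $a$'s in $U$. Call such a run \emph{active} if both are non-zero.

Consider the first $Z=\lfloor T/(2B)\rfloor$ consecutive blocks of length $B$ in $U$. A block is \emph{ready} if the pair is ready at its start. By Markov's inequality, at least $Z/2$ blocks are ready with probability at least $1-6\epsilon$. For each ready pair, fix a word given by Lemma~\ref{lem:steer}. A ready block is a \emph{success} if it begins with this word followed by $ab$. Distinct successes give distinct active runs.

These notions depend on the future of $U$ through $y$. To remove this dependence, replace the restriction of $y(0)$ to $[h',0]$ by an arbitrary fixed vector $\eta$, and run it forward. Then readiness depends only on the past, and a ready block is a success with conditional probability at least $2^{-B}$. By Azuma's inequality,
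$$\Prob\Bigl(\#\{\text{successes}\}\le2^{-B}\bigl(\#\{\text{ready blocks}\}-Z/4\bigr)\Bigr)\le\exp(-4^{-B}Z/32).$$
There are at most $p^{3C_22^q}$ vectors $\eta$, and $Z\ge\mu2^q/(3B)$. For large $\mu$, the sum of these probabilities over all $\eta$ is therefore at most $\epsilon$. One of the vectors $\eta$ is the true one. Consequently, with probability at least $1-7\epsilon$, there are at least $2^{-B}Z/4\ge\rho T$ active runs.

\medskip
\emph{Third step: the coordinate $x_0(T)$ is an affine function.}
Let $R$ be the number of runs of $U$. Write the length of the $j$th run as $r_j+q\kappa_j$, with $1\le r_j\le q$. Let $\bar U$ be the word obtained by shortening this run to length $r_j$, for all $j$, and let $S=\sum_j\kappa_j$.

By \eqref{eq:entries}, we may discard the sites outside $[-2T,0]$ without changing $x_i(t)$ for $-T\le i\le0$ and $0\le t\le T$. On the remaining sites, \eqref{eq:frob} and Definition~\ref{def:iso}(a) give
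$$M_b^q=I,\qquad M_a^q=I+E,\qquad\text{where }E=e_{h'}e_h^{\top}.$$
Since $h<h'$, we have $EM_wE=0$ for every word $w$. Moreover, a factor $I+E$ affects neither the coordinates of $x$ at sites $i\le h$ nor those of $y$ at sites $i\ge h'$. Expanding $M_U$, we get
\begin{equation}\label{eq:affine}
x_0(T)=c_0+\sum_{j=1}^R\kappa_jc_j .
\end{equation}
Here $c_j=0$ for a run of $b$'s, and $c_j$ is the value of $x_hy_{h'}$ for a run of $a$'s. All of $c_0,\ldots,c_R$ are determined by $x(0)$ and $\bar U$. For $v'$, both $q$th powers are the identity on these sites, so $x'_0(T)$ is determined by $x'(0)$ and $\bar U$.

\medskip
\emph{Last step: averaging over the $\kappa_j$.}
The number $S$ is at most the number of $t$ with $U_t=\cdots=U_{t+q}$, so $\E S\le\mu$. It is at least the number of $t$ with $U_t\ne U_{t+1}=\cdots=U_{t+q+1}$. The latter number has mean $(T-q-1)2^{-q-1}\sim\mu/2$. Its variance is at most its mean, since any two of these events are independent or incompatible. Hence, for large $\mu$ and $q$, with probability at least $1-9\epsilon$,
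\begin{equation}\label{eq:good}
\mu/4\le S\le\mu/\epsilon\quad\text{and}\quad\#\{j\ge1\mid c_j\ne0\}\ge\rho T .
\end{equation}

Condition on $x(0)$, $x'(0)$ and $\bar U$. These data determine $R$, $S$ and whether \eqref{eq:good} holds. Assume that it does. The vector $(\kappa_j)$ is uniform among the $R$-tuples of non-negative integers with sum $S$. Compare it with the occupation numbers of $S$ independent uniform indices in $\{1,\ldots,R\}$. Under either law, some entry exceeds $1$ with probability at most $S^2/R$. Conditionally on the opposite event, the two laws coincide. By \eqref{eq:affine}, the conditional mean of $\chi(x_0(T))\psi(x'_0(T))$ thus has modulus at most
$$\Bigl|\frac1R\sum_{j=1}^R\chi(c_j)\Bigr|^S+\frac{4S^2}{R}.$$
At least a third of the $c_j$ are zero, because the runs alternate. A proportion at least $\rho$ of them are non-zero. Since $|1+\chi(c)|\le2\cos(\pi/p)$ for $c\ne0$, the last expression is at most
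$$\bigl(1-2\rho(1-\cos(\pi/p))\bigr)^{\mu/4}+\frac{4\mu}{\epsilon^2\rho2^q}.$$
Both terms are at most $\epsilon$ when $\mu$, and then $q$, are large. This completes the proof.
\end{proof}

Taking $\psi=1$ and using Fubini's theorem, we also get a statement about $v$ alone.

\section{The threshold}\label{sec:threshold}

Let $u$ and $v$ be random words. Proposition~\ref{prop:mix} reduces our problem to finding the speed of the front. The front remembers everything behind it, so we first study a relaxed time with better independence properties.

\begin{definition}
Let $\tau_m$ be the least $t$ such that $p\nmid\binom{u(0,t]}{v(0,m]}$. Let $\sigma_m$ be the least $t$ such that $p\nmid\binom{w}{v(0,m]}$ for some factor $w$ of $u(0,t]$.
\end{definition}

The time $\tau_m$ is the first visit to $m$ of the front started from $e_0$. By Lemma~\ref{lem:hit}, we have $m\le\E\sigma_m\le\E\tau_m\le C_1(m+1)$.

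\begin{lemma}\label{lem:sigma}
Let $\gamma=\sup_m\E\sigma_m/m$. Then $\E\sigma_m/m\to\gamma$, and $\sigma_m/m\to\gamma$ in probability. Moreover, for every $\epsilon>0$, there is $c>0$ such that the following holds for large $m$. With probability at least $1-e^{-cm}$, the integer $p^{\lceil cm\rceil}$ divides $\binom{w}{v(0,m]}$ for all factors $w$ of $u(0,\lfloor(\gamma-\epsilon)m\rfloor]$.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\ldots$ be factors of $v$ at fixed disjoint positions. Read $u$ until some factor $w$ with $p\nmid\binom{w}{z_1}$ has appeared. Then start afresh with $z_2$, using only the unread letters, and so on. The successive durations are independent and distributed as $\sigma_{|z_1|},\sigma_{|z_2|},\ldots$. Any ordered system of non-overlapping factors $w_j$ with $p\nmid\binom{w_j}{z_j}$ ends no earlier than this search. So Lemma~\ref{lem:cut} with $e=1$ gives $\E\sigma_{m+m'}\ge\E\sigma_m+\E\sigma_{m'}$. By Fekete's lemma, $\E\sigma_m/m\to\gamma$.

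Fix $l$ with $\E\sigma_l>(\gamma-\epsilon/2)l$. Cut $v(0,m]$ into $k=\lfloor m/l\rfloor$ blocks of length $l$ and a remainder. By Chernoff's bound, there is $c'>0$ such that the following holds for all small $\delta>0$ and large $m$. For any fixed set of at least $(1-\delta)k$ blocks, the search ends by time $(\gamma-\epsilon)m$ with probability at most $e^{-c'm}$. For small $\delta$, there are at most $e^{c'm/2}$ such sets. Lemma~\ref{lem:cut} with $e=\lceil\delta k\rceil$ now gives the last assertion.

In particular, $\Prob(\sigma_m\le(\gamma-\epsilon)m)\to0$ for every $\epsilon>0$. Since $\sigma_m\ge0$ and $\E\sigma_m/m\to\gamma$, convergence in probability follows.
\end{proof}

A priori, cancellations could make $\tau_m$ much larger than $\sigma_m$. We rule this out by applying Proposition~\ref{prop:mix} at the \emph{beginning} of $v$.

\begin{lemma}\label{lem:tau}
We have $\tau_m/m\to\gamma$ in probability.
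\end{lemma}

\begin{proof}
Only an upper bound is needed. Fix $0<\epsilon<1/4$ and an integer $R$ with $p^{-R}\le\epsilon$. Let $\delta>0$ be small in terms of $\epsilon$ and $R$. Put
$$i=\lceil\delta m\rceil,\qquad s_k=\lceil\epsilon m\rceil+ki\quad(0\le k\le R).$$
Let $t_k$ be the least $t$ such that $p\nmid\binom{w}{v(i,m]}$ for some factor $w$ of $u(s_k,t]$. By Lemma~\ref{lem:sigma}, we have $t_k=s_k+\gamma(m-i)+o(m)$ in probability. Let $D,T$ be given by the mirror version of Proposition~\ref{prop:mix}, with $\psi=1$, for $v$ and $\epsilon$. With probability tending to $1$, all of the following hold:
\begin{itemize}
\item $s_R<t_0<t_1<\cdots<t_R\le(\gamma+2\epsilon)m$;
\item $D\le i$ and $T\le s_0/2$;
\item the first $Ri$ runs of $v(i,\infty)$ end before the site $4Ri$;
\item the mirror versions of the $\Delta_j$, for $0\le j\le4Ri$, have sum at most $9C_1Ri$.
\end{itemize}
These properties depend only on $v$ and on the letters of $u$ after time $s_0$. We condition on these data and assume that the properties hold.

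For $0\le k<R$, consider the backward process $y^k(s)=e_m^{\top}M_{u(s,t_k]}$. Its coordinate at $i$ is $\binom{u(s,t_k]}{v(i,m]}\bmod p$. By minimality of $t_k$, this is non-zero for some $s\ge s_k$. Since $t_k<t_{k+1}$, it is zero for all $s\ge s_{k+1}$. Let $y=\sum_k\xi_ky^k$ with $\xi\in\F^R\setminus\{0\}$. Looking at the largest $k$ with $\xi_k\ne0$, we find a time $s\in[s_0,s_R)$ with $y_i(s)\ne0$. By the mirror version of Lemma~\ref{lem:front}, the vector $y(s_0)$ has a non-zero coordinate in $[i,4Ri]$.

The letters $u_{s_0},\ldots,u_1$ are still random. By the mirror version of Lemma~\ref{lem:hit}, the coordinate $y_D$ becomes non-zero within $s_0/2$ of these letters, except with probability at most $18C_1Ri/s_0$. This is at most $\epsilon$ for small $\delta$ and large $m$. At least $T$ letters then remain, so $|\E\chi(y_0(0))|\le2\epsilon$. Summing over $\xi$, we get
$$\Prob\bigl(y^k_0(0)=0\text{ for all }k<R\bigr)=p^{-R}\sum_{\xi\in\F^R}\E\chi\Bigl(\sum_k\xi_ky_0^k(0)\Bigr)\le3\epsilon .$$
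But $y_0^k(0)=\binom{u(0,t_k]}{v(0,m]}\bmod p$. Hence $\limsup_m\Prob(\tau_m>(\gamma+2\epsilon)m)\le3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $2<\gamma\le C_1$, and $\gamma=2+O((\log p)^{-1/4})$ with an absolute implied constant.
\end{lemma}

\begin{proof}
The bound $\gamma\le C_1$ follows from Lemmas~\ref{lem:hit} and~\ref{lem:sigma}. The time $\sigma_3$ is at least the length of the shortest prefix of $u$ having $v(0,3]$ as a subword, and this length has mean $6$. The inequality is strict if $v(0,3]=010$ and $u$ begins with $01^p0$. Thus $\gamma\ge\E\sigma_3/3>2$.

Let $s=\lfloor\log_2p\rfloor$, so that $\binom{w}{z}<p$ whenever $|w|\le s$. Run the process from $e_0$ and divide time into periods as follows. At the start of a period, let $f$ be the front, and put two pointers at $g=f$ and $g'=f-1$. A pointer at $j$ goes to $j+1$ when the letter read is $v_{j+1}$. The period ends when the pointers meet, or after $s$ letters.

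Let $w$ be the word read since the start of the period. As long as $g'<g$, no word $v(j,g]$ with $j<f$ is a subword of $w$. By \eqref{eq:entries}, the coordinate at $g$ is then $\binom{w}{v(f,g]}$ times the initial coordinate at $f$. It is non-zero, so the front is $g$. Therefore each period contains at most one fall.

The difference $G=g-g'$ is a martingale starting from $1$, with increments in $\{-1,0,1\}$. Let $N\ge1$ be the length of the period. Conditionally on the past,
$$1=(\E G_N)^2\le\E G_N^2\cdot\Prob(G_N>0)\le(1+\E N)\,\frac{\E N}{s},$$
so $\E N\ge\sqrt{s/2}$. The mean number of periods begun before $\tau_m$ is thus at most $(\E\tau_m+s)/\sqrt{s/2}$. By Lemma~\ref{lem:hit}, the squares of the sizes of the falls up to time $\tau_m$ have mean sum at most $C_1(m+1)$. By the Cauchy--Schwarz inequality, the total size $\Phi$ of these falls satisfies $\E\Phi=O((m+s)s^{-1/4})$.

Each letter advances the front with conditional probability exactly $1/2$. Hence $\E\tau_m/2=m+\E\Phi$. Since $\sigma_m\le\tau_m$, the result follows by letting $m\to\infty$.
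\end{proof}

\begin{theorem}\label{thm:main}
For every prime $p$, there is a constant $\alpha_p\in(0,1/2)$ with the following properties. Fix $\epsilon>0$, and let $u,v$ be independent and uniform among the words of $L$ of respective lengths $n$ and $m$.
\begin{enumerate}
\item If $m\to\infty$ and $m\le(\alpha_p-\epsilon)n$, then for every integer $r$,
$$\Prob\left(\binom{u}{v}\equiv r\bmod p\right)\longrightarrow\frac1p .$$
More precisely, for all but a proportion $o(1)$ of the words $u$, the conditional probability given $u$ is $1/p+o(1)$. The same holds with $u$ and $v$ exchanged.
\item There is $c>0$ such that, if $n$ is large and $m\ge(\alpha_p+\epsilon)n$, then $p^{\lceil cn\rceil}$ divides $\binom{u}{v}$ with probability at least $1-e^{-cn}$.
\end{enumerate}
Moreover, $\alpha_p=1/2-O((\log p)^{-1/4})$.
\end{theorem}

\begin{proof}
Put $\alpha_p=1/\gamma$. The estimates for $\alpha_p$ come from Lemma~\ref{lem:bounds}. Requiring the words to begin with $1$ amounts to conditioning on an event of probability $1/4$. So (2) follows from Lemma~\ref{lem:sigma}.

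For (1), let $u,v,v'$ be infinite random words, and start both forward processes from $e_0$. Fix $\epsilon'>0$ and apply Proposition~\ref{prop:mix} with accuracy $\epsilon'$, the site $m$ playing the role of $0$. The law of the resulting pair $(D,T)$ does not depend on $m$. By Lemma~\ref{lem:tau}, with probability tending to $1$, we have $D<m$ and
$$1\le\tau_{m-D}\le\tau_m\le n-T.$$
Use the strong Markov property at time $\tau_{m-D}$. As $\epsilon'$ is arbitrary, we obtain
$$\E\bigl[\chi(x_m(n))\,\psi(x'_m(n))\bigm|v,v',u_1\bigr]\longrightarrow0\quad\text{in probability.}$$
This remains true after conditioning on $u_1=v_1=v'_1=1$.

Now return to finite words of $L$. The choice $\psi=1$ gives $\E_v\bigl|\E_u\chi\bigl(\binom{u}{v}\bigr)\bigr|\to0$. The choice $\psi=\bar\chi$ gives $\E_u\bigl|\E_v\chi\bigl(\binom{u}{v}\bigr)\bigr|^2\to0$. Both hold for every non-trivial $\chi$, so Fourier inversion on $\F$ proves (1).
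\end{proof}

\section{Dimensions of the limit set}\label{sec:dim}

Fix $r\in\{1,\ldots,p-1\}$. If $u,v\in L$ have length at most $n$, the \emph{square of level $n$} of the pair $(u,v)$ is
$$2^{-n}\bigl((\val_2(v),\val_2(u))+[0,1]^2\bigr).$$
Let $U_{n,r}$ be the union of these squares over the pairs with $\binom{u}{v}\equiv r\pmod p$. The set $\mathcal{L}_r$ is the limit of $(U_{n,r})_{n\ge0}$ for the Hausdorff distance. In \cite{LRS}, convergence is proved for $p=2$ and the changes needed for odd $p$ are outlined. The arguments below apply to any limit point of the sequence.

Let $N(n)$ be the number of pairs $(u,v)\in A^n\times A^*$ with $p\nmid\binom{u}{v}$. By \eqref{eq:split}, we have $N(n+n')\le N(n)N(n')$. So we may define
$$\lambda_p=\lim_{n\to\infty}N(n)^{1/n}=\inf_{n\ge1}N(n)^{1/n}.$$
The next notion is a two-sided, modular form of the $(\star)$ condition of \cite{LRS}.

\begin{definition}
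A pair $(u,v)$ is \emph{saturated} if $p\nmid\binom{u}{v}$ and $p\mid\binom{u}{z}$ for every word $z\ne v$ having $v$ as a factor.
\end{definition}

\begin{example}\label{ex:sat}
Every pair $(w,w)$ is saturated. For $1\le j<p$, the pair $(01^j0,010)$ is saturated, and its coefficient is $j$.
\end{example}

\begin{lemma}\label{lem:sat}
If $(u,v)$ and $(u',v')$ are saturated, then so is $(uu',vv')$, and $\binom{uu'}{vv'}\equiv\binom{u}{v}\binom{u'}{v'}\pmod p$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to $\binom{uu'}{zvv'z'}$. If the lower word is cut to the right of the boundary between $v$ and $v'$, the first factor is divisible by $p$. If it is cut to the left, the second one is. The remaining term $\binom{u}{zv}\binom{u'}{v'z'}$ is divisible by $p$ unless $z=z'=\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:lambda}
We have $\lambda_p^n\le N(n)\le(n+1)^3\lambda_p^n$, and there are at least $\lambda_p^n/(n+1)^2$ saturated pairs with $|u|=n$. Moreover, $2^{1+\alpha_p}\le\lambda_p<3$, and $\lambda_p\to3$ as $p\to\infty$.
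\end{lemma}

\begin{proof}
If $p\nmid\binom{u}{v}$ and $|u|=n$, then $v$ is a factor of a word $z$ such that $(u,z)$ is saturated. Such a word has at most $(n+1)^2$ factors. So there are at least $N(n)/(n+1)^2$ saturated pairs. At least $N(n)/(n+1)^3$ of them have second components of a common length. Their $k$-fold concatenations are distinct and saturated. Letting $k\to\infty$, we get $\lambda_p^n\ge N(n)/(n+1)^3$.

Theorem~\ref{thm:main} gives $\lambda_p\ge2^{1+\alpha_p}$. For the upper bound, recall from the proof of Lemma~\ref{lem:bounds} that $\sigma_3$ is at least a sum of three independent geometric variables of mean $2$, and exceeds it with positive probability. Thus $\E(2/3)^{\sigma_3}<1/8$. By continuity, $\E\zeta^{\sigma_3}<1/8$ for some $\zeta\in(2/3,1)$. By the proof of Lemma~\ref{lem:sigma}, the time $\sigma_m$ is at least a sum of $\lfloor m/3\rfloor$ independent copies of $\sigma_3$. Therefore
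$$N(n)\le\sum_{m\ge0}2^{n+m}\,\Prob(\sigma_m\le n)\le(2/\zeta)^n\sum_{m\ge0}2^m(\E\zeta^{\sigma_3})^{\lfloor m/3\rfloor}.$$
The last series converges, so $\lambda_p\le2/\zeta<3$.

Finally, let $n=\lfloor\log_2p\rfloor$. Every positive coefficient with $|u|=n$ is prime to $p$. A word of length $m$ is a subword of at least $\binom{n}{m}$ words of length $n$, as one sees by prescribing the positions of its leftmost occurrence. So $N(n)\ge\sum_m2^m\binom nm=3^n$, and $\lambda_p\ge3(n+1)^{-3/n}$.
\end{proof}

\begin{theorem}\label{thm:dim}
The first $2^n$ rows of the generalized Pascal triangle contain $n^{O(1)}\lambda_p^n$ entries congruent to $r$ modulo $p$, as $n\to\infty$. The set $\mathcal{L}_r$ has Hausdorff dimension $1$ and box dimension
$$\log_2\lambda_p\in[1+\alpha_p,\log_23).$$
\end{theorem}

\begin{proof}
The number of such entries is at most $\sum_{k\le n}N(k)$. Conversely, let $(u,v)$ be saturated with $|u|=n-p-3$. Choose $1\le j<p$ with $j\binom{u}{v}\equiv r\pmod p$. By Example~\ref{ex:sat} and Lemma~\ref{lem:sat},
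$$(\tilde u,\tilde v)=(1\,u\,01^j0\,1^{p-j},\ 1\,v\,010\,1^{p-j})$$
is a saturated pair in $L\times L$, with $|\tilde u|=n$ and coefficient congruent to $r$. It determines $(u,v)$. So the first assertion follows from Lemma~\ref{lem:lambda}.

All pairs $(\tilde uw,\tilde vw)$ also have a coefficient congruent to $r$. Hence a diagonal of the square of level $n$ of $(\tilde u,\tilde v)$ lies in every $U_{n',r}$ with $n'\ge n$, and thus in $\mathcal{L}_r$. This shows that the Hausdorff dimension is at least $1$. The centers of these squares are $2^{-n}$-separated, so the lower box dimension is at least $\log_2\lambda_p$.

Now let $n'\ge n$, and consider a pair $(u,v)$ contributing to $U_{n',r}$. Delete the last $n'-n$ letters of each word, or all its letters if it is shorter, and call the resulting pair $(u',v')$. The square of level $n'$ of $(u,v)$ lies in the square of level $n$ of $(u',v')$. If $v'\ne\varepsilon$, then \eqref{eq:split} shows that $v'$ is a prefix of a word $z$ with $p\nmid\binom{u'}{z}$. So all the sets $U_{n',r}$, and therefore $\mathcal{L}_r$, are covered by a common family of at most
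$$2^n+(n+1)\sum_{k\le n}N(k)$$
closed squares of level $n$. Since $\lambda_p>2$, the upper box dimension is at most $\log_2\lambda_p$.

Lastly, fix $k<n$. If a square of this family meets $[2^{-k},1]\times[0,1]$, then $|v'|\ge n-k$. So $v'$ is obtained from $u'$ by deleting at most $k$ letters, and there are at most $2^n(n+1)^k$ such squares. It follows that $\mathcal{L}_r\cap([2^{-k},1]\times[0,1])$ has Hausdorff dimension at most $1$. These countably many sets and the segment $\{0\}\times[0,1]$ cover $\mathcal{L}_r$.
\end{proof}

\begin{remark}
The attractor of a finite family of contracting similarities has equal Hausdorff and box dimensions \cite{Fal}. Unlike the Sierpi\'nski gasket, $\mathcal{L}_r$ is therefore not such an attractor.

Our arguments give no closed form for $\alpha_p$ or $\lambda_p$, and no rate of convergence in Theorem~\ref{thm:main}(1). They rely on \eqref{eq:frob}, so equidistribution modulo a composite integer is left open.
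\end{remark}

\end{document}
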